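\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Faces of convex hulls of random walks]{Convex hulls of random walks: A short proof of the formula for the expected number of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_n$ be the convex hull of an $n$-step random walk in $\R^d$ which has exchangeable increments and is in general position. Kabluchko, Vysotsky and Zaporozhets expressed the expected number of $k$-faces of $C_n$ through Stirling numbers of both kinds. We give a short, self-contained proof of their formula. The walk is closed to a polygon, the one-dimensional lemma of Sparre Andersen and Spitzer is applied in every direction, and Euler characteristics are taken on both sides. On one side each face contributes $1$. On the other, each permutation with $j\le d$ cycles contributes the Euler characteristic of a sphere of dimension $d-j$. The proof uses no hyperplane arrangements, absorption probabilities or generating functions. The same argument also yields the known face probabilities and the absorption probability for a joint convex hull of walks and bridges.
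\end{abstract}

\maketitle

\section{Statement of main results}

\subsection{Introduction}
Given random vectors $\xi_1,\dots,\xi_n$ in $\R^d$, put $S_0=0$ and $S_i=\xi_1+\dots+\xi_i$. This note is about the number $f_k(C_n)$ of $k$-dimensional faces of the polytope
$$
C_n:=\conv(S_0,S_1,\dots,S_n).
$$
For exchangeable increments in general position, the mean of $f_k(C_n)$ depends on $n$, $d$ and $k$ only. The planar case goes back to Baxter~\cite{Baxter}, and the case $k=d-1$ to Barndorff-Nielsen and Baxter~\cite{BNB}; see also~\cite{VZ}. The general formula, Theorem~\ref{theo:main} below, is the main result of Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ}. For subsequent developments, see~\cite{GK,KM}.

The proof in~\cite{KVZ} has four stages. First, the probability that a joint convex hull of walks and bridges absorbs the origin is found by counting the Weyl chambers met by a generic subspace. This builds on~\cite{KVZ0} and uses Zaslavsky's theorem and the characteristic polynomials of reflection arrangements. Second, face probabilities are reduced to absorption probabilities by projecting along the face. Third, for symmetric walks, the face probabilities are summed by means of generating functions. Fourth, the symmetry assumption is removed by a comparison with bridges.

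Absorption formulae have since received other proofs. Petrov, Randon-Furling and Zaporozhets~\cite{PRZ} use the conic Gauss--Bonnet formula. Kabluchko and Tarasov~\cite{KT} use wall-crossing, and mention face numbers as a possible extension. Barysheva~\cite{Bar} obtains the formulae from a count of conic Radon partitions, again based on Zaslavsky's theorem.

The work closest to this note is that of Bolotin and Zaporozhets~\cite{BZ}. From an identity for valuations~\cite{BZ0}, they deduce that the origin is absorbed equally often by the partial sums of a rearranged sequence and by the cycle sums of a permutation. Combined with Wendel's theorem, this gives the absorption probabilities of one or several symmetric walks. They also observe in~\cite[Remark~2.3]{BZ} that valuations can be applied to an identity between the chambers and the fixed spaces of a reflection group, and that further absorption results can be obtained in this way. Our identity~\eqref{eq:key} is a polar counterpart of theirs. As far as we know, none of these newer methods has been used to derive the face numbers.

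We count the faces directly, using two classical facts:
\begin{enumerate}
\item[(a)] the lemma of Sparre Andersen~\cite{SA} and Spitzer~\cite{Spitzer} on partial sums and cycle sums of real numbers;
\item[(b)] the additivity of the Euler characteristic.
\end{enumerate}
Each has a short proof, which is included. The point is that for a \emph{closed} polygon, (a) turns a sum of indicators of normal cones into a sum of indicators of \emph{linear subspaces}, after which (b) produces the formula term by term. From the four stages above, only the device of closing the walk by the extra step $-S_n$ is kept. The idea of integrating a one-dimensional identity over all directions goes back to Spitzer and Widom~\cite{SW}, who used arc length and obtained the perimeter. Here the Euler characteristic takes the place of arc length.

\subsection{Expected number of \texorpdfstring{$k$}{k}-faces}
The assumptions are those of~\cite{KVZ}.
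\begin{enumerate}
\item[(Ex)] \emph{Exchangeability:} permuting the entries of $(\xi_1,\dots,\xi_n)$ does not change its law.
\item[(GP)] \emph{General position:} any $d$ of the vectors $S_1,\dots,S_n$ are a.s.\ linearly independent.
\end{enumerate}
We write $\stirling{N}{j}$ for the number of permutations of $[N]:=\{1,\dots,N\}$ with $j$ cycles, and $\stirlingsec{j}{m}$ for the number of partitions of $[j]$ into $m$ non-empty blocks. Terms with $j\le 0$ are read as zero.

\begin{theorem}[{\cite[Theorem~1.2]{KVZ}}]\label{theo:main}
If $n\ge d$ and \textup{(Ex)} and \textup{(GP)} hold, then for every $0\le k\le d-1$,
\begin{equation}\label{eq:main}
\E[f_k(C_n)]=\frac{2\cdot k!}{n!}\sum_{l=0}^\infty\stirling{n+1}{d-2l}\stirlingsec{d-2l}{k+1}.
\end{equation}
\end{theorem}

The entire proof is in Section~\ref{sec:main}.

\subsection{Face probabilities and absorption probabilities}
The next two theorems are steps towards~\eqref{eq:main} in~\cite{KVZ}. We do not need them for that purpose, but Section~\ref{sec:prob} shows that they follow from the same two facts. Put
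$$
A_m(t):=\frac{(t+1)(t+2)\cdots(t+m-1)}{m!},\qquad
B_m(t):=\frac{(t+1)(t+3)\cdots(t+2m-1)}{2^m\,m!},
$$
with $A_1=B_0=1$. For a polynomial $Q$, let $\Phi_p(Q)$ be twice the sum of its coefficients at $t^{p-1},t^{p-3},\dots$. The lower bounds on the numbers of points below only keep the general position assumptions from being vacuous.

\begin{theorem}[{\cite[Theorems~1.6 and~1.11]{KVZ}}]\label{theo:faces}
Fix $0\le k\le d-1$ and $0\le i_1<\dots<i_{k+1}\le n$. Let $F$ be the event that $\conv(S_{i_1},\dots,S_{i_{k+1}})$ is a $k$-face of $C_n$.
\begin{enumerate}
\item[(i)] Suppose that $n\ge d$, that \textup{(Ex)} and \textup{(GP)} hold, and that the law of $(\xi_1,\dots,\xi_n)$ is invariant under changing the signs of any of its entries. Then
$$
\P[F]=\Phi_{d-k}\Bigl(B_{i_1}B_{n-i_{k+1}}\prod_{l=1}^kA_{i_{l+1}-i_l}\Bigr).
$$
\item[(ii)] Suppose that $n\ge d+1$, $i_{k+1}<n$, $S_n=0$ a.s., \textup{(Ex)} holds, and any $d$ of the vectors $S_1,\dots,S_{n-1}$ are a.s.\ linearly independent. Then
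$$
\P[F]=\Phi_{d-k}\Bigl(A_{n-i_{k+1}+i_1}\prod_{l=1}^kA_{i_{l+1}-i_l}\Bigr).
$$
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.1]{KVZ}}]\label{theo:abs}
Consider walks of lengths $n_1,\dots,n_s\ge1$ and bridges of lengths $m_1,\dots,m_r\ge2$ in $\R^d$, all starting at $0$, the bridges also ending at $0$. Let the joint law of their increments be invariant under permutations within each path and under sign changes of the increments of the walks. List the positions of all paths, omitting the starting points and the end points of the bridges. Suppose that this list has at least $d$ entries, any $d$ of which are a.s.\ linearly independent. Then its convex hull $H$ satisfies
$$
\P[0\notin H]=\Phi_d(Q),\qquad Q:=B_{n_1}\cdots B_{n_s}A_{m_1}\cdots A_{m_r}.
$$
\end{theorem}

Since $Q(1)=1$ and $Q(-1)=0$, an equivalent statement is that $\P[0\in H]$ is twice the sum of the coefficients of $Q$ at $t^{d+1},t^{d+3},\dots$.

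\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

For a family $(a_i)$ of numbers or vectors and a set of indices $I$, write $a_I:=\sum_{i\in I}a_i$. In particular, $a_\gamma$ denotes the sum over a cycle $\gamma$ of a permutation. The number of cycles of $\sigma$ is denoted by $c(\sigma)$.

\subsection{Partial sums and cycle sums}
The first lemma is proved by the classical bijection of Bohnenblust and Spitzer~\cite{Spitzer}.

\begin{lemma}\label{lem:cycles}
Let $(a_i)_{i\in D}$ be a finite family of real numbers. The number of orderings of $D$ along which all partial sums are non-negative equals the number of permutations of $D$ such that $a_\gamma\ge0$ for every cycle $\gamma$.
\end{lemma}

\begin{proof}
Increasing the $a_i$ slightly does not change which subsets have a non-negative sum. So we may assume that distinct non-empty subsets of $D$ have distinct means. Call a list of distinct indices an \emph{arch} if the graph of its partial sums, started at $0$, lies on or above its chord. The slope of the chord is the mean of the list.

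Every ordering splits in exactly one way into arches with increasing slopes, because their chords must form the greatest convex minorant of its graph. Every cycle can be written in exactly one way as an arch: subtract its mean, and start at the unique minimum of the partial sums. Hence orderings and permutations are both in bijection with the partitions of $D$ into arches. On either side, the condition in the lemma says that all the slopes are non-negative.
\end{proof}

\subsection{The Euler characteristic of a cone}
By a \emph{cone} we mean a subset of $\R^d$ defined by finitely many inequalities of the form $\langle u,x\rangle\ge0$. For a cone $K$, put
$$
\chi(K):=\begin{cases}1-(-1)^{\dim K},&\text{if $K$ is a linear subspace},\\ 1,&\text{otherwise}.\end{cases}
$$
Note that $\chi(\{0\})=0$. The number $\chi(K)$ is the Euler characteristic of the intersection of $K$ with the unit sphere, so the next lemma is the familiar additivity of the Euler characteristic. For completeness, we prove it from scratch by an induction in the manner of Hadwiger~\cite{Hadwiger}.

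\begin{lemma}\label{lem:euler}
If finitely many cones $K_i$ and real numbers $b_i$ satisfy $\sum_i b_i\ind_{K_i}=0$ on $\R^d$, then $\sum_i b_i\chi(K_i)=0$.
\end{lemma}

\begin{proof}
Evaluation at the origin gives $\sum_i b_i=0$. This settles the case $d=0$ and allows us to replace $\chi$ by $\psi:=1-\chi$, which is $(-1)^{\dim K}$ on subspaces and $0$ on other cones.

Let $d\ge1$, let $e$ be the last basis vector, and let the cone $K'$ be the projection of $K$ along $e$ to $\R^{d-1}$. Consider the linear functional $g\mapsto\sum_{t\in\R}(g(t)-g(t+))-g(-\infty)$ on step functions. On the indicator of a non-empty closed interval, it equals $1$ minus the number of infinite ends. Applied in the last variable, it therefore sends $\ind_K$ to $\eta(K)\ind_{K'}$, where $\eta(K):=1-\ind_K(e)-\ind_K(-e)$. By induction, $\sum_i b_i\eta(K_i)\psi(K_i')=0$.

It remains to check that $\eta(K)\psi(K')=\psi(K)$. This is clear for a subspace, so it suffices to show that $\eta(K)\psi(K')\ne0$ forces $K$ to be a subspace. In that case both $K'$ and $K\cap\R e$ are subspaces. Given $x\in K$, we can thus find $y\in K$ with $x+y\in K\cap\R e$. Then $-(x+y)\in K$, and so $-x=y-(x+y)\in K$.
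\end{proof}

\subsection{Counting the faces}\label{subsec:count}

\emph{Step 1: Closing the walk.} Put $N:=n+1$ and $\xi_N:=-S_n$, so that $\xi_1+\dots+\xi_N=0$. Laying out these vectors in one of the $n!$ cyclic orders $\tau$ of $[N]$ gives a closed polygon with $N$ corners, defined up to translation. Let $P_\tau$ be its convex hull. If we start just after the edge $\xi_N$, the corners are the partial sums of a rearrangement of $\xi_1,\dots,\xi_n$. By (Ex),
\begin{equation}\label{eq:average}
n!\,\E[f_k(C_n)]=\E\sum_\tau f_k(P_\tau).
\end{equation}
Almost surely, for every partition of $[N]$ into non-empty sets $I_1,\dots,I_j$,
\begin{equation}\label{eq:rank}
\dim\lin(\xi_{I_1},\dots,\xi_{I_j})=\min(j-1,d).
\end{equation}
Indeed, these sums add up to $0$, so the set containing $N$ can be discarded. By (Ex), any $p\le d$ of the remaining sums have the joint law of $S_{i_1},S_{i_2}-S_{i_1},\dots,S_{i_p}-S_{i_{p-1}}$ for some $1\le i_1<\dots<i_p\le n$. These are a.s.\ linearly independent by (GP) and $n\ge d$. We fix a realization satisfying~\eqref{eq:rank} and compute $\sum_\tau f_k(P_\tau)$.

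\smallskip
\emph{Step 2: Faces and cones.} Any $d+1$ corners cut the polygon into $d+1$ arcs, so they are affinely independent by~\eqref{eq:rank}. Hence $P_\tau$ is $d$-dimensional, and the corners in any supporting hyperplane are the vertices of a simplex. The $k$-faces of $P_\tau$ therefore correspond bijectively to the sets of $k+1$ corners that lie in a common supporting hyperplane.

A cyclic order $\tau$ with $k+1$ marked corners is the same thing as a partition $\pi$ of $[N]$ into $k+1$ blocks (the arcs between the marks), a choice $\omega$ of an ordering of each block, and one of the $k!$ cyclic orders of the blocks. Define
$$
K_\omega:=\{u\in\R^d\colon\langle u,\xi_I\rangle\ge0\text{ for every initial segment $I$ of a block of $\omega$}\},
$$
where whole blocks count as initial segments. The block sums add up to $0$, so every $u\in K_\omega$ is orthogonal to all of them. Thus $u\in K_\omega$ if and only if $\langle u,\cdot\rangle$ attains its minimum over $P_\tau$ at every marked corner. Since $P_\tau$ is $d$-dimensional, $K_\omega$ contains no line. Consequently, $\chi(K_\omega)=1$ if the marked corners span a $k$-face, while otherwise $K_\omega=\{0\}$ and $\chi(K_\omega)=0$. This gives
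\begin{equation}\label{eq:faces}
\sum_\tau f_k(P_\tau)=k!\sum_\pi\sum_\omega\chi(K_\omega).
\end{equation}

\smallskip
\emph{Step 3: Cones and subspaces.} Fix $\pi$, and let $\Sym(\pi)$ be the group of permutations of $[N]$ that map each block to itself. For a permutation $\sigma$, define
$$
V_\sigma:=\{u\in\R^d\colon\langle u,\xi_\gamma\rangle\ge0\text{ for every cycle $\gamma$ of $\sigma$}\}.
$$
Apply Lemma~\ref{lem:cycles} to the numbers $a_i=\langle u,\xi_i\rangle$ in each block, and multiply over the blocks:
\begin{equation}\label{eq:key}
\sum_\omega\ind_{K_\omega}(u)=\sum_{\sigma\in\Sym(\pi)}\ind_{V_\sigma}(u)\qquad\text{for all }u\in\R^d.
\end{equation}
The cycle sums also add up to $0$, so $V_\sigma$ is the orthogonal complement of their span. By~\eqref{eq:rank}, it is a linear subspace of dimension $\max(d+1-c(\sigma),0)$. Lemma~\ref{lem:euler} now yields
$$
\sum_\omega\chi(K_\omega)=\sum_{\sigma\in\Sym(\pi)}\chi(V_\sigma)
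=2\,\#\bigl\{\sigma\in\Sym(\pi)\colon c(\sigma)\in\{d,d-2,d-4,\dots\}\bigr\}.
$$
Finally, we sum over $\pi$. There are $\stirling{n+1}{j}$ permutations with $j$ cycles. Each belongs to $\Sym(\pi)$ for exactly $\stirlingsec{j}{k+1}$ partitions $\pi$, obtained by grouping its cycles into $k+1$ blocks (this standard count also appears in~\cite[Section~2.1]{KM}). By~\eqref{eq:faces},
$$
\sum_\tau f_k(P_\tau)=2\cdot k!\sum_{l=0}^\infty\stirling{n+1}{d-2l}\stirlingsec{d-2l}{k+1}.
$$
Together with~\eqref{eq:average}, this proves Theorem~\ref{theo:main}.\hfill$\Box$

\section{Proof of Theorems~\ref{theo:faces} and~\ref{theo:abs}}\label{sec:prob}

\subsection{Allowing sign changes}
Let $(X_i)$ be a finite family of random vectors in $\R^d$. Suppose that a partition $\pi$ divides the indices into ordered blocks of two kinds: $s$ \emph{free} blocks of sizes $n_1,\dots,n_s$ (possibly empty), and $r$ \emph{tied} blocks of sizes $m_1,\dots,m_r\ge1$. Let the law of $(X_i)$ be invariant under permutations within the blocks and under sign changes of the vectors in the free blocks. Let $K$ be the cone of all $u$ such that $\langle u,X_I\rangle\ge0$ for every initial segment $I$ of a block, with equality when $I$ is a whole tied block.

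Independently of $(X_i)$, choose $\sigma$ uniformly in $\Sym(\pi)$. Retain all its cycles in the tied blocks, and retain each cycle in the free blocks independently with probability $1/2$. This is the cycle model by which the formulae are interpreted in~\cite[Remark~1.9]{KVZ}. Let $J$ be the number of retained cycles, and let $R$ be the dimension of the span of their sums $X_\gamma$.

\begin{lemma}\label{lem:signs}
Suppose that $R=\min(J-r+q,d)$ a.s.\ for some integer $q$. Then
$$
\E[\chi(K)]=\Phi_{d-q}(Q),\qquad Q:=B_{n_1}\cdots B_{n_s}A_{m_1}\cdots A_{m_r}.
$$
\end{lemma}

\begin{proof}
Fix a realization of $(X_i)$. Let $\eps=(\eps_i)$ range over the choices of signs with $\eps_i=1$ in the tied blocks. Let $K_{\eps,\omega}$ be the cone defined like $K$ from the vectors $\eps_iX_i$ and the orderings $\omega$ of the blocks. With $a_i=\eps_i\langle u,X_i\rangle$, Lemma~\ref{lem:cycles} gives
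$$
\sum_{\eps,\omega}\ind_{K_{\eps,\omega}}(u)=\sum_{\sigma\in\Sym(\pi)}\sum_\eps\ \prod_{\gamma\text{ tied}}\ind_{\{a_\gamma=0\}}\prod_{\gamma\text{ free}}\ind_{\{a_\gamma\ge0\}},
$$
where $\gamma$ runs over the cycles of $\sigma$. Reversing all signs on one free cycle $\gamma$ changes the sign of $a_\gamma$ and affects no other cycle sum. Inside the sum over $\eps$, we may therefore replace each factor $\ind_{\{a_\gamma\ge0\}}$ by
$$
\tfrac12\ind_{\{a_\gamma\ge0\}}+\tfrac12\ind_{\{a_\gamma\le0\}}=\tfrac12+\tfrac12\ind_{\{a_\gamma=0\}}.
$$
Expanding the product, we obtain the average, over the choice of retained cycles, of the indicator that $u$ is orthogonal to their signed sums. Apply Lemma~\ref{lem:euler} and take expectations. By invariance, $\eps$ and $\omega$ do not affect the expectations, and we get
$$
\E[\chi(K)]=2\,\P[d-R\text{ is odd}]=2\,\P\bigl[J-r\in\{d-q-1,d-q-3,\dots\}\bigr].
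$$
The number of cycles of a uniform permutation of $m\ge1$ elements has the generating function $tA_m(t)$. Thinning replaces $t$ by $(1+t)/2$, which gives $B_m(t)$. Hence $\E[t^{J-r}]=Q(t)$, and the lemma follows.
\end{proof}

\subsection{Choosing the blocks}

\begin{proof}[Proof of Theorem~\ref{theo:faces}]
In both parts, take the $k$ tied blocks $(\xi_{i_l+1},\dots,\xi_{i_{l+1}})$, $1\le l\le k$.

For (i), add the free blocks $(-\xi_{i_1},\dots,-\xi_1)$ and $(\xi_{i_{k+1}+1},\dots,\xi_n)$. Then $r=k$. Applying~\eqref{eq:rank} to the retained cycles together with the complement of their union in $[n+1]$, we find that $R=\min(J,d)$.

For (ii), add the tied block $(\xi_{i_{k+1}+1},\dots,\xi_n,\xi_1,\dots,\xi_{i_1})$. Then $r=k+1$. The first $n-1$ increments satisfy (Ex) and (GP), and $\xi_n=-S_{n-1}$. So~\eqref{eq:rank} holds with $N=n$ and gives $R=\min(J-1,d)$.

In either case, $K$ consists of those $u$ for which $\langle u,\cdot\rangle$ attains its minimum over $C_n$ at each of $S_{i_1},\dots,S_{i_{k+1}}$. By Step~2 of Section~\ref{subsec:count}, $\chi(K)=\ind_F$ a.s. Now apply Lemma~\ref{lem:signs} with $q=k$.
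\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:abs}]
Take the increments of the walks as free blocks and those of the bridges as tied blocks. Then $K=\{u\colon\langle u,y\rangle\ge0\text{ for all }y\in H\}$. This cone contains no line, since the listed points span $\R^d$. If $0\notin H$, then $K\ne\{0\}$ by separation. Conversely, let $0\ne u\in K$. A convex combination of the listed points equal to $0$ could involve only points in $u^\perp$. There are fewer than $d$ of these and they are linearly independent, so $0\notin H$. Thus $\chi(K)=\ind_{\{0\notin H\}}$ a.s.

To find $R$, condition on the retained cycles. By invariance, we may assume that they occupy consecutive intervals at the beginning of their blocks. Their sums then have the same span as the $J$ partial sums at the ends of these intervals. Of these, $r$ are the zero end points of the bridges, and the other $J-r$ are entries of the list. Hence $R=\min(J-r,d)$ a.s., and Lemma~\ref{lem:signs} applies with $q=0$.
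\end{proof}

\section{Further remarks}

General position was used in Section~\ref{subsec:count} only to identify the faces and to compute $\dim V_\sigma$, so an exact formula survives without it. Assume (Ex) alone, and let $G$ be the event that $\xi_1,\dots,\xi_n$ span $\R^d$. Let $g_k$ be the number of $(k+1)$-element sets $I\subset\{0,\dots,n\}$ such that the points $S_i$, $i\in I$, lie in a common supporting hyperplane of $C_n$. On $G$, every $P_\tau$ is $d$-dimensional, and $\chi(K_\omega)$ is still the indicator that the marked corners lie in a common supporting hyperplane. Identity~\eqref{eq:key} holds for arbitrary vectors. With $\xi_{n+1}=-S_n$ and $R_\sigma$ the dimension of the span of the cycle sums of $\sigma$, the same proof gives
$$
\E[g_k\ind_G]=\frac{2\cdot k!}{n!}\sum_{\sigma}\stirlingsec{c(\sigma)}{k+1}\,\P\bigl[G\cap\{d-R_\sigma\text{ is odd}\}\bigr],
$$
where the sum is over all permutations of $[n+1]$.

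\end{document}
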